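\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{Flotation and Buoyancy Rigidity for Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an arbitrary convex body in $\R^d$, $d\ge2$, is determined
by its liquid levels, and also by its buoyancy surfaces, over any interval
of densities, however short. The determination is H\"older stable, with
optimal exponents $\frac1d$ and $\frac1{d+1}$, respectively. Among
polytopes one buoyancy surface suffices: at every density other than
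$\frac12$ in the plane, and at all but finitely many densities in higher
dimensions. At density $\frac12$, a regular $9$-gon and a $15$-gon share
a buoyancy curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Dupin, the behaviour of a floating solid has been described by two
surfaces: the envelope of its water planes and the locus of its centres
of buoyancy (see \cite{ARSY} for a survey). The inverse problem asks
whether these surfaces reveal the solid. One buoyancy surface is not
always enough. The nonspherical solutions of Ulam's problem found by
Auerbach \cite{A} and Ryabogin \cite{R} have the same buoyancy surface
as a ball. Dann, Herscovici and Myroshnychenko \cite{DHM} recently proved
uniqueness theorems for polytopes. They asked about general convex
bodies, about stability, and about recovering a polytope from a single
buoyancy surface. We address all three questions.

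We first recall the setting. Let $K\subset\R^d$, $d\ge2$, be a convex body
of volume $|K|$ and relative density $\delta\in(0,1)$. Its
\emph{liquid level} $t_K(\theta,\delta)$ in the direction $\theta\in\Sp$
is defined by
\[
|\{x\in K: x\cdot\theta\ge t_K(\theta,\delta)\}|=\delta|K|.
\]
The \emph{liquid hyperplanes} $x\cdot\theta=t_K(\theta,\delta)$ envelop
the surface of flotation. The centroids of the submerged caps form the
\emph{buoyancy surface} $\C_\delta K$. It bounds a strictly convex body
\cite{HSW}, whose support function we denote by $s_K(\theta,\delta)$.

Our first result needs no smoothness, symmetry or polyhedral structure.

\begin{theorem}\label{thm:unique}
Let $K,L\subset\R^d$, $d\ge2$, be convex bodies, and let $I\subset(0,1)$
be a nonempty open interval. If $t_K=t_L$ on $\Sp\times I$, or if
$\C_\delta K=\C_\delta L$ for all $\delta\in I$, then $K=L$.
\end{theorem}

The substantial case is that of an interval away from $0$ and $1$, where
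every liquid hyperplane stays away from the supporting hyperplanes.
For two polytopes the theorem follows from \cite[Corollary~1]{DHM}.
For general measures, Koshevoy and Mosler \cite[Theorem~5.6]{KM} use all
densities in $(0,\frac12]$ or in $[\frac12,1)$. The closest result for
general bodies is due to Barker and Larman \cite{BL}. In the plane and in
odd dimensions, they recover a body from the volumes of its sections by
hyperplanes nearly tangent to an interior sphere.

Our main result is a sharp quantitative form of Theorem~\ref{thm:unique}.
Let $d_H$ be the Hausdorff distance, and let $\mathcal K(r_0,R_0)$ be the
class of convex bodies that lie in the centred ball of radius $R_0$ and
contain some ball of radius $r_0>0$.

\begin{theorem}\label{thm:stable}
Let $d\ge2$, and let $I$ be a nonempty open interval with
$\overline I\subset(0,1)$. There is $C=C(d,I,r_0,R_0)$ such that, for all
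$K,L\in\mathcal K(r_0,R_0)$,
\[
d_H(K,L)\le C\sup_{\Sp\times I}|t_K-t_L|^{\frac1d},
\qquad
d_H(K,L)\le C\sup_{\Sp\times I}|s_K-s_L|^{\frac1{d+1}}.
\]
The statement is false if either exponent is increased.
\end{theorem}

If $K$ is centrally symmetric and $\delta<\frac12$, then
$t_K(\cdot,\delta)$ is the support function of the convex floating body
$K_\delta$ \cite{MR}. For symmetric bodies and $I\subset(0,\frac12)$,
the first estimate therefore reads
$d_H(K,L)\le C\sup_{\delta\in I}d_H(K_\delta,L_\delta)^{1/d}$.

Both theorems concern the Radon transform on a thin family of hyperplanes.
Theorem~\ref{thm:unique} is proved by analytic continuation, in the spirit
of the Holmgren-type support theorems of Boman and Quinto \cite{BQ}.
The transversality that this requires turns out to be the Second Theorem
of Dupin. Arguments of this kind usually give only logarithmic stability.
To get a power, we magnify the set where the bodies differ, as in Simon's
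proof of the Schauder estimates \cite{Si}. Convexity confines the limit
to a half-space, and this makes the thin family sufficient at every scale.

We next fix one density. It was shown in \cite[Corollary~2]{DHM} that the
buoyancy curve of a polygon determines its difference body up to scale.
Uniqueness of the polygon itself was left open. We settle this question.

\begin{theorem}\label{thm:polygon}
Let $P,Q\subset\R^2$ be convex polygons, and let $\delta\ne\frac12$.
If $\C_\delta P=\C_\delta Q$, then $P=Q$. On the other hand, there are
a regular $9$-gon $P$ and a convex $15$-gon $Q$ with $\C_{1/2}P=\C_{1/2}Q$.
\end{theorem}

In higher dimensions we also recover the density, up to one known
ambiguity. If $g$ is the centroid of $P$, then by
\cite[Proposition~1]{DHM}
\begin{equation}\label{eq:twin}
P^*=g-\tfrac{1-\delta}{\delta}(P-g)
\qquad\text{satisfies}\qquad \C_{1-\delta}P^*=\C_\delta P.
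\end{equation}

\begin{theorem}\label{thm:polytope}
For every convex polytope $P\subset\R^d$, $d\ge3$, there is a finite set
$\mathcal E(P)$ with the following property. Let
$\delta\in(0,1)\setminus\mathcal E(P)$. If $Q$ is any convex polytope and
$\C_{\delta'}Q=\C_\delta P$ for some $\delta'\in(0,1)$, then
$(Q,\delta')=(P,\delta)$ or $(Q,\delta')=(P^*,1-\delta)$.
In particular, $\C_\delta Q=\C_\delta P$ implies $Q=P$.
\end{theorem}

The set $\mathcal E(P)$ consists of $\frac12$ and of the densities at which
some liquid section has its centroid on a segment joining two vertices of
$P$ that lie in that section. It equals $\{\frac12\}$ whenever any two
vertices share a facet, for instance for simplices. The theorem shows that
two distinct polytopes have the same buoyancy surface at only finitely
many densities, which strengthens \cite[Corollary~1]{DHM}.

Two questions are not resolved here. We do not know whether the densities
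in $\mathcal E(P)$ are really exceptional, or whether finitely many
densities determine every convex body. We also note that the constant in
Theorem~\ref{thm:stable} comes from compactness and is not explicit.

\section{Preliminaries}

All convex bodies and polytopes have nonempty interior. We write
$H(\theta,p)=\{x:x\cdot\theta=p\}$, $\nabla_S$ for the spherical gradient,
and $\mathcal H^k$ for Hausdorff measure. Positive constants $c,C$ may
change from line to line. For a compactly supported function $f$, put
\[
Rf(\theta,p)=\int_{H(\theta,p)}f\,d\mathcal H^{d-1},\quad
R_1f(\theta,p)=\int_{x\cdot\theta\ge p}f\,dx,\quad
R_2f(\theta,p)=\int(x\cdot\theta-p)_+f\,dx.
\]
Then $\partial_pR_2f=-R_1f$ and $\partial_pR_1f=-Rf$. If $f$ is a
compactly supported distribution, these are distributions in $p$ for each
$\theta$. Mollifying $f$ at scale $\eta$ mollifies them in $p$ at the same
scale. For a convex body $K$, set
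\[
f_K=\one_K/|K|,\qquad V_K=R_1f_K,\qquad \Phi_K=R_2f_K.
\]

We use the following standard facts; see \cite[Lemmas~1 and~4]{DHM}.
Where $H(\theta,p)$ meets $\intr K$, the function $V_K$ is $C^1$, and its
derivative in a direction $u\perp\theta$ is
\begin{equation}\label{eq:dV}
D_\theta V_K(\theta,p)[u]=Rf_K(\theta,p)\;z\cdot u,
\end{equation}
where $z$ is the centroid of $K\cap H(\theta,p)$. Hence
$h=t_K(\cdot,\delta)$ is $C^1$, and the centroid of the liquid section is
\begin{equation}\label{eq:dupin}
c_K(\theta)=h(\theta)\theta+\nabla_Sh(\theta)\in\intr K.
\end{equation}
This is the Second Theorem of Dupin. Moreover,
\begin{equation}\label{eq:min}
s_K(\theta,\delta)=\min_{p\in\R}\Bigl(p+\frac{\Phi_K(\theta,p)}\delta\Bigr),
\qquad
\frac{\partial}{\partial\delta}\bigl(\delta s_K(\theta,\delta)\bigr)
=t_K(\theta,\delta).
\end{equation}
The first formula is that of \cite{RU}. The function being minimized is
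convex, its derivative $1-V_K/\delta$ vanishes only at
$p=t_K(\theta,\delta)$, and its value there is the mean of $x\cdot\theta$
over the submerged cap.

\section{Uniqueness from an interval of densities}

We first show that cap data spread from a neighbourhood of one family of
hyperplanes to a much larger set.

\begin{lemma}\label{lem:cont}
Let $f$ be a compactly supported distribution on $\R^d$ that is constant
on a bounded open convex set $\Omega$. Let $h\in C^1(\Sp)$ satisfy
\[
z(\theta):=h(\theta)\theta+\nabla_Sh(\theta)\in\Omega
\qquad\text{for all }\theta\in\Sp.
\]
If $R_1f=0$ near the graph of $h$, then $R_1f=0$ on the set of all
$(\theta,p)$ for which $H(\theta,p)$ meets $\Omega$.
\end{lemma}

\begin{proof}
By mollifying $f$ and slightly shrinking $\Omega$, we may assume that $f$
is smooth. The hypotheses survive a small $C^1$ perturbation of $h$, so we
may assume that $h$ is a polynomial. By translation, it suffices to prove
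that $R_1f(\theta,0)=0$ when $0\in\Omega$.

By convexity, $[0,1]\times\{0\}$ has a connected open neighbourhood
$\mathcal N\subset\R^2$ such that
\begin{equation}\label{eq:inside}
\tau z(\theta)+p\theta\in\Omega
\qquad\text{for }(\tau,p)\in\mathcal N,\ \theta\in\Sp.
\end{equation}
Fix a polynomial $\phi$. We claim that
\[
G(\tau,p)=\int_{\Sp}\phi(\theta)\,Rf(\theta,\tau h(\theta)+p)\,d\theta
\]
is real analytic on $\mathcal N$.

Write $f=f_0+\kappa\one_B$, where $B\supset\Omega$ is an open ball and
$\kappa$ is the value of $f$ on $\Omega$. The hyperplane
$H(\theta,\tau h(\theta)+p)$ contains the point \eqref{eq:inside}, so it
meets $B$. The contribution of $\one_B$ to $G$ is therefore analytic.

The function $f_0$ is bounded and has compact support outside $\Omega$.
Put $F_{x,\tau}(\theta)=x\cdot\theta-\tau h(\theta)$. If
$F_{x,\tau}(\theta)=p$ and $\nabla_SF_{x,\tau}(\theta)=0$, then
$x=\tau z(\theta)+p\theta$. Thus $p$ is a regular value of $F_{x,\tau}$
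whenever $x\notin\Omega$ and $(\tau,p)\in\mathcal N$. Near such parameters,
the level sets are analytic graphs over a fixed compact level set, by the
analytic Implicit Function Theorem. Hence
\[
W(x,\tau,p)=\int_{F_{x,\tau}=p}\frac{\phi}{\|\nabla_SF_{x,\tau}\|}
\,d\mathcal H^{d-2}
\]
is jointly analytic there. By Fubini's theorem and the coarea formula,
the contribution of $f_0$ to $G$ is $\int f_0(x)W(x,\tau,p)\,dx$, first for
almost every $p$ and then everywhere by continuity. This proves the claim.

Since $G$ vanishes near $(1,0)$, it vanishes on $\mathcal N$. As $\phi$ is
arbitrary, $Rf(\theta,\tau h(\theta))=0$ for $0\le\tau\le1$. Consequently
$R_1f(\theta,0)=R_1f(\theta,h(\theta))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By \eqref{eq:min}, either hypothesis gives $t_K=t_L$ on $\Sp\times I$.
Put $\Omega=\intr K\cap\intr L$, fix $\delta\in I$, and let $h$ be the
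common liquid level. Applying \eqref{eq:dupin} to both bodies gives
$h\theta+\nabla_Sh\in\Omega$. The function $f_K-f_L$ is constant on
$\Omega$, and $V_K=V_L$ near the graph of $h$. By Lemma~\ref{lem:cont},
$V_K=V_L$ at every hyperplane that meets $\Omega$.

Let $J\supset I$ be the maximal open interval of densities on which
$t_K=t_L$. Suppose that $J$ has an endpoint $\delta_0\in(0,1)$. The levels
agree at $\delta_0$ by continuity, so by \eqref{eq:dupin} all liquid
hyperplanes at that density meet $\Omega$. By compactness, so do the liquid
hyperplanes of $K$ at nearby densities. They are then liquid hyperplanes of
$L$ at the same densities, contrary to maximality. Hence $J=(0,1)$.
Letting $\delta\to0$ shows that $K$ and $L$ have the same support function.
\end{proof}

\section{Sharp stability}

An \emph{$r$-bump} is a function supported in a closed ball of radius $r$
with Lipschitz constant at most $1/r$. It is bounded by $1$. We regard
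integrable functions as functionals, $\nu(\chi)=\int\nu\chi\,dx$, and put
\[
\|\nu\|_*=\sup\bigl\{r^{\frac32-d}|\nu(\chi)|:\ r>0,\
\chi\text{ is an $r$-bump}\bigr\}.
\]
The exponent is chosen so that Lebesgue measure on a hyperplane has infinite
norm, while bounded sequences cannot develop normal derivatives along a
hypersurface.

\subsection{Boundary layers}

We say that $\chi_j\to\chi$ \emph{boundedly} if the convergence is uniform
and the supports and Lipschitz constants are uniformly bounded. Let
$A\ne\R^d$ be a closed convex set with nonempty interior. A \emph{layer} on
$\partial A$ is a linear functional on compactly supported Lipschitz
functions that is continuous under bounded convergence and annihilates every
function vanishing on $\partial A$. By mollification, a layer is determined
by the distribution it defines.

\begin{lemma}\label{lem:compact}
Let the convex bodies $A_j$ and $B_j$ both converge to $A$, locally in the
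Hausdorff sense. Let $\mu_j$ be scalar multiples of $\one_{A_j}-\one_{B_j}$
with $\|\mu_j\|_*\le1$. Then there is a layer $\mu$ on $\partial A$ such
that, along a subsequence, $\mu_j(\chi_j)\to\mu(\chi)$ whenever
$\chi_j\to\chi$ boundedly.
\end{lemma}

\begin{proof}
Let $X_\varrho$ be the set of $1$-Lipschitz functions supported in the
centred ball of radius $\varrho$. It is compact in the uniform norm, and
the $\mu_j$ are uniformly bounded on it.

Fix $\eta\in(0,1)$. For large $j$, the part of the support of $\mu_j$ in
this ball lies within $\eta$ of $\partial A$. It therefore meets the
supports of at most $C_\varrho\eta^{1-d}$ members of a standard partition
of unity of mesh $\eta$. If $\chi\in X_\varrho$ and $|\chi|\le\eta$ on
$\partial A$, the product of $\chi$ with any of these members is $C\eta$
times a $C\eta$-bump. Thus, for all such $\chi$ and all
$j\ge j(\eta,\varrho)$,
\[
|\mu_j(\chi)|\le C_\varrho\,\eta^{1-d}\,\eta\,\eta^{d-\frac32}
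=C_\varrho\,\eta^{\frac12}.
\]
Applied to half-differences of elements of $X_\varrho$, this shows that the
$\mu_j$ are asymptotically equicontinuous there. A diagonal subsequence
converges uniformly on each $X_\varrho$. The limit obeys the displayed
estimate for every $\eta$, so it is a layer.
\end{proof}

The next lemma is the infinitesimal version of Theorem~\ref{thm:unique}.

\begin{lemma}\label{lem:linear}
Let $\mu$ be a layer on the boundary of a convex body $K$, and let
$f=\mu+\kappa\one_K$ with $\kappa\in\R$. If $R_1f=0$ on
$\{(\theta,p):V_K(\theta,p)\in I\}$, then $\mu=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:dupin} and Lemma~\ref{lem:cont}, $R_1f=0$ at all hyperplanes
that meet $\intr K$. For a smooth $\tilde f$ and a point $o$, the number
$R_1\tilde f(\theta,o\cdot\theta)$ is the integral of
$e\mapsto\int_0^\infty\tilde f(o+re)r^{d-1}dr$ over the hemisphere
$e\cdot\theta\ge0$. By Funk's theorem \cite[Section~3.4]{G}, a continuous
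function with zero integral over every hemisphere is even.

Apply this to mollifications of $f$, integrate in $o$ against
$\chi\in C_c^\infty(\intr K)$, and pass to the limit. For any unit vector
$e$, in orthonormal coordinates $x=(x',y)$ with last axis $e$, we obtain
\begin{equation}\label{eq:xray}
f(\Psi_\chi)=0,\qquad
\Psi_\chi(x',y)=\int_\R\chi(x',w)\,\sgn(y-w)^d\,(y-w)^{d-1}\,dw.
\end{equation}
If $d$ is odd, then $\Psi_{\partial_y^d\chi}=2(d-1)!\,\chi$, and
\eqref{eq:xray} forces $\kappa=0$.

Take an open cylinder $D\times J$ with closure in $\intr K$, and shift the
coordinates so that $0\in J$. Over $D$, the boundary of $K$ consists of the
graphs of two Lipschitz functions $k_-<0<k_+$. Choose
$\chi=\zeta(x')\omega(y)$ with $\zeta\in C_c^\infty(D)$ and
$\omega\in C_c^\infty(J)$. Then
\[
\Psi_\chi(x',y)=\zeta(x')\,q(y)\,(\sgn y)^d
\]
on $\partial K$, and for even $d$ this holds everywhere. Here $q$ is a
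polynomial of degree less than $d$, which we can prescribe by choosing the
moments of $\omega$. For either parity of $d$, it follows that
\[
\mu\bigl(\zeta\,y^i(\sgn y)^d\bigr)+\kappa\int_K\zeta\,y^i\,dx=0,
\qquad i=0,1,
\]
where only the boundary values of the argument of $\mu$ matter. By
continuity, this holds for every Lipschitz $\zeta$ with compact support in
$D$. We may therefore replace $y^i$ by $(y-k_-)/(k_+-k_-)$, which is $1$ on
the upper graph and $0$ on the lower one. Thus, on the upper graph, $\mu$ is
the measure
\[
-\frac\kappa2(k_+-k_-)\,dx'
=-\frac\kappa2(k_+-k_-)\,(n(x)\cdot e)\,d\mathcal H^{d-1},
\]
where $n(x)$ is the outer unit normal.

Let $e$ and the cylinder run through countable dense families. The upper
graphs cover $\partial K$, so $\mu$ has a density on $\partial K$. A point
$x$ with a unique normal lies on an upper graph for each $e$ with
$n(x)\cdot e>0$. At almost every $x$, the absolute value of the density is
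therefore at most $C\,n(x)\cdot e$ for all such $e$ in the family. Letting
$e$ approach $n(x)^\perp$ gives $\mu=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}

\begin{proof}
Put $m=1$ for the first estimate and $m=2$ for the second. If the estimate
fails, there are $K_j\ne L_j$ in $\mathcal K(r_0,R_0)$ with
\begin{equation}\label{eq:fail}
\varepsilon_j/\sigma_j^{d+m-1}\to0.
\end{equation}
Here $\sigma_j=d_H(K_j,L_j)$, and $\varepsilon_j$ is the supremum over
$\Sp\times I$ of $|t_{K_j}-t_{L_j}|$ or of $|s_{K_j}-s_{L_j}|$,
respectively. We pass to subsequences without comment. By Blaschke's
selection theorem and Theorem~\ref{thm:unique}, $K_j$ and $L_j$ converge to
the same body $K$. In particular, $\sigma_j\to0$.

\smallskip
\noindent\emph{Step 1: the data.}
Put $f_j=f_{K_j}-f_{L_j}$ and $U=\{(\theta,p):V_K(\theta,p)\in I\}$. Then
\begin{equation}\label{eq:data}
R_mf_j=O(\varepsilon_j)\quad\text{uniformly on compact subsets of }U.
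\end{equation}
Indeed, on such a subset both $V_{K_j}$ and $V_{L_j}$ take values in $I$
for large $j$. Let $\delta=V_{K_j}(\theta,p)$. For $m=1$ we have
\[
R_1f_j(\theta,p)=V_{L_j}(\theta,t_{L_j}(\theta,\delta))
-V_{L_j}(\theta,t_{K_j}(\theta,\delta)),
\]
and $V_{L_j}$ is uniformly Lipschitz in $p$. For $m=2$, \eqref{eq:min} gives
$\Phi_{K_j}=\delta(s_{K_j}-p)$ and $\Phi_{L_j}\ge\delta(s_{L_j}-p)$. Hence
$R_2f_j\le\varepsilon_j$, and the lower bound is symmetric.

\smallskip
\noindent\emph{Step 2: the choice of scale.}
Put $\nu_j=\one_{K_j}-\one_{L_j}$ and $N_j=\|\nu_j\|_*$. This is finite,
since $|\nu_j(\chi)|\le C\min(r^d,1)$ for an $r$-bump. Using a fixed cutoff
function for the second relation, we have
\begin{equation}\label{eq:split}
|L_j|f_j=\nu_j-\nu_j(1)f_{K_j},\qquad
|\nu_j(\chi)|\le CN_j\bigl(\|\chi\|_\infty+\Lip\chi\bigr).
\end{equation}
One of the two bodies contains a point $x$ at distance $\sigma_j$ from the
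other. By convexity, it has volume at least $c\sigma_j^d$ within distance
$\sigma_j/2$ of $x$. Testing with the bump $(1-\|\cdot-x\|/\sigma_j)_+$
gives $N_j\ge c\sigma_j^{3/2}$.

Choose $r_j$-bumps $\chi_j$ with
$|\nu_j(\chi_j)|\ge\frac12N_jr_j^{d-3/2}$. By \eqref{eq:split}, the $r_j$
are bounded. Since $|\nu_j(\chi_j)|\le Cr_j^d$, we also get
\begin{equation}\label{eq:scales}
c\,\sigma_j^{3/2}\le N_j\le C\,r_j^{3/2}.
\end{equation}

Suppose that $r_j\ge c>0$. By Lemma~\ref{lem:compact}, $\nu_j/N_j$ converges
to a layer $\mu$ on $\partial K$. The bumps $\chi_j$ converge boundedly, so
$\mu\ne0$. By \eqref{eq:split}, $|L_j|f_j/N_j\to f=\mu-\mu(1)f_K$. Since
$\varepsilon_j/N_j\to0$, \eqref{eq:data} gives $R_mf=0$ on $U$, and hence
$R_1f=0$ on $U$. This contradicts Lemma~\ref{lem:linear}. Thus $r_j\to0$.

\smallskip
\noindent\emph{Step 3: magnification.}
The support of $\nu_j$ lies within $\sigma_j\le Cr_j$ of $\partial K_j$.
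Choose $x_j\in\partial K_j$ within $Cr_j$ of the support of $\chi_j$, and an
outer unit normal of $K_j$ at $x_j$. These converge to a point
$x_0\in\partial K$ and an outer normal $e$ of $K$ at $x_0$. Put
\[
A_j=\frac{K_j-x_j}{r_j},\quad B_j=\frac{L_j-x_j}{r_j},\quad
\gamma_j=\frac{N_j}{r_j^{3/2}},\quad
\mu_j=\frac{\one_{A_j}-\one_{B_j}}{\gamma_j}.
\]
Then $\|\mu_j\|_*=1$, and $c\,d_H(A_j,B_j)^{3/2}\le\gamma_j\le C$ by
\eqref{eq:scales}. Let $\gamma_j\to\gamma$, and let $A_j\to A$ and
$B_j\to B$ locally. The closed convex sets $A$ and $B$ lie in a half-space
$x\cdot e\le C$. Each contains a cone with nonempty interior, because $K_j$
and $L_j$ contain balls of radius $r_0$.

If $\gamma>0$, then $\mu_j\to\mu=(\one_A-\one_B)/\gamma$ in
$L^1_{\rm loc}$. If $\gamma=0$, then $A=B$, and $\mu_j$ converges to a layer
$\mu$ on $\partial A$ by Lemma~\ref{lem:compact}. In both cases
$\|\mu\|_*\le1$. Also $\mu\ne0$, since the magnified bumps converge
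boundedly. A partition of unity of unit mesh shows that $\mu_j\to\mu$ as
tempered distributions.

\smallskip
\noindent\emph{Step 4: a spectral gap.}
Let $\Gamma$ be the open cone generated by the directions $\theta$ with
$(\theta,x_0\cdot\theta)\in U$. We claim that $\mu(\psi)=0$ whenever
$\widehat\psi\in C_c^\infty(\Gamma)$.

Fourier inversion in polar coordinates gives
$\psi(x)=\int_\Theta G(\theta,x\cdot\theta)\,d\theta$, where
$\Theta\subset\Gamma\cap\Sp$ is compact and $G(\theta,\cdot)$ is a Schwartz
function, uniformly in $\theta$. Choose $\eta>0$ so that $(\theta,p)\in U$
for $\theta\in\Theta$ and $|p-x_0\cdot\theta|\le2\eta$. Let
$\beta\in C_c^\infty(-\eta,\eta)$ equal $1$ near $0$, and write
\[
G(\theta,q/r_j)=G_j^0(\theta,q)+G_j^1(\theta,q),
\qquad G_j^0(\theta,q)=\beta(q)\,G(\theta,q/r_j).
\]
Integration by parts and \eqref{eq:data} give
\[
\int f_j(x)\,G_j^0(\theta,(x-x_j)\cdot\theta)\,dx
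=\int R_mf_j(\theta,x_j\cdot\theta+q)\,\partial_q^mG_j^0(\theta,q)\,dq
=O(\varepsilon_jr_j^{1-m}).
\]
By rapid decay, $G_j^1(\theta,\cdot)$ has $C^1$ norm $O(r_j^d)$. By
\eqref{eq:split}, the corresponding integral is $O(N_jr_j^d)$. With
$\psi_j(x)=\psi((x-x_j)/r_j)$, the term $\nu_j(1)f_{K_j}(\psi_j)$ is also
$O(N_jr_j^d)$. Therefore
\[
|\mu_j(\psi)|=\frac{|\nu_j(\psi_j)|}{N_jr_j^{d-3/2}}
\le\frac{C\varepsilon_j}{N_jr_j^{d+m-5/2}}+Cr_j^{3/2}
\le\frac{C\varepsilon_j}{\sigma_j^{d+m-1}}+Cr_j^{3/2},
\]
by \eqref{eq:scales}. The claim follows from \eqref{eq:fail}.

\smallskip
\noindent\emph{Step 5: the limit is flat.}
Use coordinates $(x',y)$ with last axis $e$, and fix $\xi'\ne0$ in
$\R^{d-1}$. The function $V_K(\theta,x_0\cdot\theta)$ equals $0$ at
$\theta=e$ and $1$ at $\theta=-e$. By continuity, the line
$\{\xi'\}\times\R$ meets $\Gamma$. Hence $\Gamma\supset D\times J$ for a
neighbourhood $D$ of $\xi'$ and an open interval $J$.

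Let $\widehat\zeta\in C_c^\infty(D)$. The tempered distribution
$\omega\mapsto\mu(\zeta\otimes\omega)$ on $\R$ is supported in a half-line.
Its Fourier transform is thus the boundary value of a function holomorphic
in a half-plane. It vanishes on an interval by Step~4, so it is zero.

Since $\xi'\ne0$ was arbitrary, for each $\omega\in C_c^\infty(\R)$ the
distribution $\zeta\mapsto\mu(\zeta\otimes\omega)$ has Fourier transform
supported at the origin. It is a polynomial, and it is constant because
$\|\mu\|_*\le1$. Thus $\mu$ is invariant under translations along $e^\perp$.

A closed convex set containing a translate of $e^\perp$ is invariant under
these translations. If $A$ or $B$ is invariant, then by Step~3 it is a
half-space with outer normal $e$. If $\gamma=0$, the support of $\mu$ lies
in $\partial A$ and contains a translate of $e^\perp$. Hence $\partial A$ is
a hyperplane, and the invariant layer $\mu$ is a nonzero multiple of
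Lebesgue measure on it. If $\gamma>0$, then $\one_A-\one_B$ is a nonzero
function of $y$ alone. One of $A,B$ then contains a translate of $e^\perp$,
so it is invariant, and so is the other. In this case $\mu$ is a nonzero
multiple of the indicator of a slab.

In both cases the bump $\chi=(1-\|x\|/r)_+$ satisfies
$|\mu(\chi)|\ge cr^{d-1}$ for large $r$. This contradicts $\|\mu\|_*\le1$
and proves the two estimates.

\smallskip
\noindent\emph{Step 6: optimality.}
For small $\sigma>0$, let
\[
K=\Bigl\{x\in[0,1]^d:x_1+\sum_ix_i\ge\sigma\Bigr\},\qquad
L=\Bigl\{x\in[0,1]^d:x_2+\sum_ix_i\ge\sigma\Bigr\}.
\]
Then $|K|=|L|$ and $d_H(K,L)\ge c\sigma$. The function $f_K-f_L$ is bounded,
has integral zero, and is supported in a ball of radius $\sigma$. Hence
$|V_K-V_L|\le C\sigma^d$ and $|\Phi_K-\Phi_L|\le C\sigma^{d+1}$. At
densities near $\overline I$ the liquid sections have volume bounded below,
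so $|t_K-t_L|\le C\sigma^d$ on $\Sp\times I$. By \eqref{eq:min},
$|s_K-s_L|\le C\sigma^{d+1}$ there.
\end{proof}

\section{Polytopes with a common buoyancy surface}

\subsection{Proof of Theorem~\ref{thm:polygon}}

Fix $\delta$, and write $\theta=(\cos\varphi,\sin\varphi)$ and
$u=(-\sin\varphi,\cos\varphi)$. For a convex polygon $K$, let
$\ell_K(\varphi)$ and $c_K(\varphi)$ be the length and the midpoint of the
liquid chord. Its endpoints are
\[
x_K^\pm=c_K\pm y,\qquad y=\tfrac12\ell_Ku.
\]
We recall several facts from \cite[Lemma~2 and Section~5]{DHM}. Each of
$x_K^\pm$ runs once counterclockwise round $\partial K$ and is analytic
except at finitely many $\varphi$, which we omit when differentiating. The
cap is bounded by the counterclockwise arc from $x_K^-$ to $x_K^+$. By
\eqref{eq:dupin}, $c_K'=b_Ku$ for a scalar function $b_K$, so
$(x_K^\pm)'\cdot\theta=\mp\frac12\ell_K\ne0$. By the Third Theorem of Dupin,
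the point $g_K(\varphi)$ of $\C_\delta K$ with outer normal $\theta$
satisfies
\begin{equation}\label{eq:third}
g_K'=\frac{\ell_K^3}{12\,\delta|K|}\,u.
\end{equation}
Finally, the endpoints move along lines. Adding the two equations
$\det((x_K^\pm)',(x_K^\pm)'')=0$, as in \cite{DHM}, gives
\begin{equation}\label{eq:b}
b_K^2=-\det(y',y'').
\end{equation}

Thus the chord lengths determine $b_K$ up to a sign, which may vary with
$\varphi$. We control this sign by comparing liquid chords with diagonals.
Call a unit vector $n$ \emph{generic} if it is not orthogonal to a side of
$P$ or $Q$. For $K=P,Q$, let $v_K(n)$ be the vertex that maximizes
$x\cdot n$. Let $E_K(n)$ be the area enclosed by the counterclockwise arc
from $v_K(-n)$ to $v_K(n)$ and its chord, minus $\delta|K|$. Then
\begin{equation}\label{eq:sum}
E_K(n)+E_K(-n)=(1-2\delta)|K|.
\end{equation}

\begin{lemma}\label{lem:excess}
If $\ell_P=\ell_Q$, then $P-P=Q-Q$, and $|E_P(n)|=|E_Q(n)|$ for every
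generic $n$.
\end{lemma}

\begin{proof}
Define $\varphi_K^\pm$ by $x_K^\pm(\varphi_K^\pm)=v_K(\pm n)$. Since
$(x_K^+-x_K^-)\cdot n=\ell_K\,u\cdot n$, both parameters lie in the open
half-circle $\Lambda=\{\varphi:u\cdot n>0\}$, and $x_K^\pm\ne v_K(\mp n)$ on
$\Lambda$. Therefore, on $\Lambda$, the function
\[
\pm(x_K^\pm)'\cdot n=y'\cdot n\pm b_K\,u\cdot n
\]
is positive before $\varphi_K^\pm$ and negative after it.

The product of these two functions is negative exactly between
$\varphi_K^-$ and $\varphi_K^+$. If the two parameters coincide, they mark
the sign change of the sum $2y'\cdot n$. By \eqref{eq:b}, the sum and the
product are the same for $P$ and $Q$. Hence the closed interval
$J\subset\Lambda$ with endpoints $\varphi_K^\pm$ is the same for both.

Inside $J$, the function $b_K$ has the sign of $\varphi_K^+-\varphi_K^-$.
Choose $\epsilon=\pm1$ with $\varphi_Q^{\pm\epsilon}=\varphi_P^\pm$. Then
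$b_Q=\epsilon b_P$ inside $J$, so $c_Q=\epsilon c_P+a$ on $J$ for a fixed
vector $a$. The isometry $T(x)=\epsilon x+a$ satisfies
\[
T(x_P^\pm(\varphi))=x_Q^{\pm\epsilon}(\varphi)\quad(\varphi\in J),
\qquad T(v_P(\pm n))=v_Q(\pm\epsilon n).
\]
In particular, $P$ and $Q$ have the same width in the direction $n$. By
continuity this holds in every direction, so $P-P=Q-Q$.

The liquid chord at $\varphi_K^+$ shares the endpoint $v_K(n)$ with the
segment $[v_K(-n),v_K(n)]$. The region between them is the convex hull of
$v_K(n)$ and $x_K^-(J)$, and its area is $|E_K(n)|$. Using $\varphi_K^-$
instead, we see that the convex hull of $v_K(-n)$ and $x_K^+(J)$ has the
same area. The map $T$ takes the first region for $P$ onto one of the two
regions for $Q$. Hence $|E_P(n)|=|E_Q(n)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygon} for $\delta\ne\frac12$]
By \eqref{eq:third}, $\ell_Q=\lambda\ell_P$ for a constant $\lambda>0$. It
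suffices to show that polygons with equal chord lengths are translates.
Indeed, then $Q=\lambda P+a$, and $\C_\delta P=\lambda\C_\delta P+a$ forces
$\lambda=1$ and $a=0$.

Assume therefore that $\ell_P=\ell_Q$ and, by symmetry, that
$\rho=|Q|/|P|\le1$. By Lemma~\ref{lem:excess} and \eqref{eq:sum}, the step
function
\begin{equation}\label{eq:squares}
E_K(n)^2-E_K(-n)^2=(1-2\delta)|K|\bigl(2E_K(n)-(1-2\delta)|K|\bigr)
\end{equation}
is the same for $K=P$ and $K=Q$. Let $S_K(n)\ge0$ be the length of the face
of $K$ with outer normal $n$, and let $w(n)$ be the common width. When the
direction passes counterclockwise through $n$, the enclosed region gains a
triangle with base $S_K(n)$ and loses one with base $S_K(-n)$, both of height
$w(n)$. So $E_K$ jumps by $\frac12w(n)(S_K(n)-S_K(-n))$. Since
$\delta\ne\frac12$, comparing the jumps in \eqref{eq:squares} gives
\[
S_P(n)-S_P(-n)=\rho\,\bigl(S_Q(n)-S_Q(-n)\bigr).
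\]
Also $S_P(n)+S_P(-n)=S_Q(n)+S_Q(-n)$, because $P-P=Q-Q$. Hence $P$ is a
translate of the Minkowski combination
\[
\tfrac{1+\rho}2\,Q+\tfrac{1-\rho}2\,(-Q).
\]
The planar Rogers--Shephard inequality $|Q-Q|\le6|Q|$ \cite{RS} says that
the mixed area of $Q$ and $-Q$ is at most $2|Q|$. Therefore
\[
\frac1\rho=\frac{|P|}{|Q|}\le\frac{1+\rho^2}2+(1-\rho^2),
\qquad\text{that is,}\qquad (1-\rho)^2(2+\rho)\le0.
\]
Thus $\rho=1$, and $P$ is a translate of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygon} for $\delta=\frac12$]
We change the signs of $b$ and rebuild a polygon from its chords, as in the
classical construction of Zindler curves \cite{A}. Let $P$ be a regular
$9$-gon. Its halving lines through vertices are its axes of symmetry. After
a rotation, they occur at the endpoints of the intervals
$I_k=(k\pi/9,(k+1)\pi/9)$. The functions $\ell_P$ and $|b_P|$ have periods
$\pi$ and $2\pi/9$, hence period $\pi/9$.

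On $I_k$ the chord joins two sides whose lines meet at the angle $\pi/9$.
The vectors $y'+|b_P|u$ and $y'-|b_P|u$ are $(x_P^+)'$ and $-(x_P^-)'$ in
some order. They therefore have constant polar angles $\alpha_k$ and
$\alpha_{k+1}$, respectively, where $\alpha_k=\alpha_0+k\pi/9$.

Put $b=(-1)^{\lfloor k/3\rfloor}|b_P|$ on $I_k$, so that
$b(\varphi+\pi/3)=-b(\varphi)$. Then $bu$ has period $\pi$. It has mean
zero, since $b$ has period $2\pi/3$. Let $z$ be a primitive of $bu$; it has
period $\pi$. The velocity of the closed curve $z+y$ has the successive
angles
\[
\alpha_0,\ \alpha_1,\ \alpha_2,\ \alpha_4,\ \alpha_5,\ \alpha_6,\
\alpha_6,\ \alpha_7,\ \alpha_8,\ \alpha_{10},\ \dots
\]
These are nondecreasing, with total increase $2\pi$, so the curve bounds a
convex $15$-gon $Q$.

The points of $\partial Q$ with parameters $\varphi$ and $\varphi+\pi$ are
$z\pm y$. The area cut off by their chord has derivative
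$\pm\det(2y,z')=0$. Replacing $\varphi$ by $\varphi+\pi$ exchanges the two
parts, so the chord halves $Q$. Thus $\ell_Q=\ell_P$. By \eqref{eq:third},
a translate of $\frac{|Q|}{|P|}Q$ has the same buoyancy curve as $P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:polytope}}

For a vertex $v$ of $P$, let
\[
Z_v=\{\theta\in\Sp:V_P(\theta,v\cdot\theta)=\delta\}
\]
be the set of directions whose liquid hyperplane contains $v$. By
\eqref{eq:dV}, it is a compact $C^1$ hypersurface of $\Sp$ with normal
$c_P(\theta)-v$. These sets were used in \cite{DHM}, following \cite{Y}, to
locate vertices when the liquid levels are known. Here the levels are
unknown, and we recover $P$ from the way the sets $Z_v$ intersect. Note that
$Z_v=-Z_v$ if $\delta=\frac12$, and $Z_v\cap(-Z_v)=\emptyset$ otherwise.

\begin{lemma}\label{lem:walls}
Let $P\subset\R^d$, $d\ge3$, be a convex polytope, let $\delta\in(0,1)$,
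and put $s=s_P(\cdot,\delta)$.
\begin{enumerate}[label=(\roman*)]
\item Each $Z_v$ is nonempty and connected.
\item If $\delta\ne\frac12$ and distinct vertices $v,v'$ share a facet,
then $Z_v\cap Z_{v'}$ spans $(v-v')^\perp$.
\item The function $s$ is real analytic outside $\bigcup_vZ_v$. It is not
real analytic at any point that lies in $Z_v$ for exactly one vertex $v$.
\item The set $\mathcal E(P)$ is finite. If $\delta\notin\mathcal E(P)$,
then $Z_v$ and $Z_{v'}$ are transversal whenever $v\ne v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be an outer unit normal at $v$, let $e\perp n$ be a unit vector, and
put $\theta=n\cos\varphi+e\sin\varphi$ for $0\le\varphi\le\pi$. The function
$V_P(\theta,v\cdot\theta)$ runs from $0$ to $1$. Where it lies strictly
between them, the centroid $z$ of the section satisfies
$(z-v)\cdot\theta=0$ and $(z-v)\cdot n<0$. Since
$n=\theta\cos\varphi-\theta'\sin\varphi$, we get $(z-v)\cdot\theta'>0$, and
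the derivative is positive by \eqref{eq:dV}. Each such half-circle therefore
meets $Z_v$ exactly once. Thus $Z_v$ is homeomorphic to $\mathbb S^{d-2}$,
which proves~(i).

For (ii), let $n$ be the normal of the common facet, and take $e$ orthogonal
to both $n$ and $v-v'$. The half-circles through $e$ and $-e$ each contain a
point of $Z_v$. These points are orthogonal to $v-v'$, so they lie in
$Z_{v'}$. They are neither equal nor antipodal, so they span the plane of
$n$ and $e$. Such planes span $(v-v')^\perp$, and clearly
$Z_v\cap Z_{v'}\subset(v-v')^\perp$.

For (iii), triangulate $P$ without new vertices. For a simplex $T$ with
vertices $v_i$ and distinct $a_i=v_i\cdot\theta$, the Hermite--Genocchi
formula for divided differences gives
\begin{equation}\label{eq:simplex}
\int_T(x\cdot\theta-p)_+\,dx
=\frac{|T|}{d+1}\sum_i\frac{(a_i-p)_+^{d+1}}{\prod_{k\ne i}(a_i-a_k)}.
\end{equation}
Fix $\theta_0$ and put $p_0=t_P(\theta_0,\delta)$. The sum of the terms with
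$v_i\cdot\theta_0>p_0$ is analytic near $(\theta_0,p_0)$, even where some
$a_i$ coincide. Indeed, it is a constant times the integral of
$(\zeta-p)^{d+1}/\prod_k(\zeta-a_k)$ over a fixed contour. If
$H(\theta_0,p_0)$ contains no vertex, then $\Phi_P$ is analytic near
$(\theta_0,p_0)$. Since $\partial_p^2\Phi_P>0$ there, \eqref{eq:min} shows
that $s$ is analytic at $\theta_0$.

If $H(\theta_0,p_0)$ contains exactly one vertex $v$, then locally
\[
p+\Phi_P(\theta,p)/\delta
=F_0(\theta,p)+a(\theta)(v\cdot\theta-p)_+^{d+1},
\]
with $F_0$ and $a$ analytic. By \eqref{eq:simplex}, $a$ is a homogeneous
rational function that is positive inside the normal cone at $v$. Hence it
vanishes on no open subset of the sphere. Put
$F_1=F_0+a(\theta)(v\cdot\theta-p)^{d+1}$. Both $F_i$ have
$\partial_pF_i=0$ and $\partial_p^2F_i>0$ at $(\theta_0,p_0)$, so their
minima $s_i(\theta)$ over $p$ near $p_0$ are analytic. We have $s=s_0$ on one
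side of $Z_v$ and $s=s_1$ on the other. If $s$ were analytic at $\theta_0$,
then $s_0=s_1$ near $\theta_0$.

However, take $\theta\notin Z_v$ near $\theta_0$ with $a(\theta)\ne0$. At
$p=v\cdot\theta$, the strictly convex functions $F_0$ and $F_1$ have the same
nonzero derivative. Both minima are thus attained strictly on the same side
of $v\cdot\theta$. On that side $F_1-F_0$ has a constant nonzero sign, so
$s_0(\theta)\ne s_1(\theta)$. This proves~(iii).

For (iv), suppose that $Z_v$ and $Z_{v'}$ are tangent at $\theta$. Their
normals are parallel, so $c_P(\theta)$ lies on the line through $v$ and
$v'$, and hence on $[v,v']$. Thus $\delta\in\mathcal E(P)$. Next, by
\eqref{eq:dV}, every element of $\mathcal E(P)\setminus\{\frac12\}$ is a
critical value of $V_P(\theta,v\cdot\theta)$ restricted to one of the
finitely many great spheres $\Sp\cap(v-v')^\perp$. This function is
semialgebraic by \eqref{eq:simplex}, and it is $C^1$ where its value lies in
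$(0,1)$. It has finitely many critical values there, by the semialgebraic
Sard theorem \cite[Chapter~9]{BCR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
Let $Y_w$ denote the corresponding hypersurfaces for the vertices $w$ of $Q$
at density $\delta'$. We do not know in advance that they are transversal.
By Lemma~\ref{lem:walls}(iii), a point that lies in $Y_w$ for exactly one $w$
belongs to $\bigcup_vZ_v$. By (iii), (iv) and passage to the closure, each
$Z_v$ lies in $\bigcup_wY_w$.

We first show that if $Y_w$ and $Y_{w'}$ are tangent at a point $\theta_0$,
then they coincide. A line contains at most two vertices, so no third
$Y_{w''}$ is tangent to them at $\theta_0$. Write them locally as the graphs
of $C^1$ functions $k,k'$ over the common tangent space. Near $\theta_0$, the
other hypersurfaces meet them in nowhere dense sets. Hence, over the open set
$\{k\ne k'\}$, both graphs lie in the closed set $\bigcup_vZ_v$.

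This union is finite. So every nonempty open subset of $\{k\ne k'\}$ contains
a smaller one over which the first graph lies in some $Z_v$ and the second in
some $Z_{v'}$. Suppose that $\{k\ne k'\}$ accumulates at the origin. Then
such subsets approach the origin with a fixed pair $v,v'$. By continuity of
tangent spaces, $Z_v$ and $Z_{v'}$ are both tangent to $Y_w$ at $\theta_0$,
and (iv) gives $v=v'$. This is impossible, because $Z_v$ is a single graph
near $\theta_0$. Thus $k=k'$ near the origin. The set of tangency points is
therefore open and closed in both hypersurfaces, and (i) gives $Y_w=Y_{w'}$.

Now fix $v$. The closures of the relative interiors of the sets
$Z_v\cap Y_w$ in $Z_v$ cover $Z_v$. On each closure, $Z_v$ is tangent to
$Y_w$. Closures that belong to different hypersurfaces are therefore
disjoint. By connectedness, $Z_v$ lies in one $Y_w$. Being open and closed in
$Y_w$, it equals $Y_w$.

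Since $Z_v$ contains no antipodal pair, $\delta'\ne\frac12$. If $Y_w=Y_{w'}$
with $w\ne w'$, this hypersurface would lie in the great sphere orthogonal to
$w-w'$. It would then equal that sphere and contain antipodal pairs, which is
impossible. Hence the $Y_w$ are pairwise transversal, and the previous
paragraph applies with $P$ and $Q$ interchanged. We obtain a bijection $\pi$
from the vertices of $P$ to those of $Q$ with $Z_v=Y_{\pi(v)}$.

If $v,v'$ share a facet, then $Z_v\cap Z_{v'}$ is orthogonal to
$\pi(v)-\pi(v')$. By Lemma~\ref{lem:walls}(ii),
\[
\pi(v)-\pi(v')=\lambda_{vv'}(v-v'),\qquad \lambda_{vv'}\ne0.
\]
Three vertices are never collinear, so summing round a triangle shows that
$\lambda_{vv'}$ is constant on each facet. Since $d\ge3$, adjacent facets
share at least two vertices. Hence all the ratios equal one number $\lambda$,
and $\pi(v)=\lambda v+a$ for a fixed vector $a$. Thus $Q=\lambda P+a$.

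Take $\theta\in Z_v=Y_{\pi(v)}$. Then
$\delta'=V_Q(\theta,\pi(v)\cdot\theta)$ equals $\delta$ if $\lambda>0$, and
$1-\delta$ if $\lambda<0$. In the first case $Q$ is a positive homothet of
$P$, and in the second of $P^*$. By the hypothesis and \eqref{eq:twin}, this
homothety maps $\C_\delta P$ onto itself. It is therefore the identity.
\end{proof}

\end{document}
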